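\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\T}{T}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title{Generalized Nikulin surfaces and twistor lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Nikulin surface is the $K3$ surface fixed by a symplectic involution of a manifold of $K3^{[2]}$-type. Camere, Garbagnati, Kapustka and Kapustka proved that these are exactly the $K3$ surfaces, projective or not, with a primitive copy of $E_7(-2)$ in their N\'eron--Severi lattice. Their proof passes through the moduli theory of symplectic orbifolds. We give a short direct proof, in which all these surfaces are obtained from a single Hilbert square by changing its complex structure along twistor lines. We also recover the Hodge isometry between the transcendental lattices of the fixed surface and of the Nikulin orbifold.
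\end{abstract}

\maketitle

\section{Introduction}

A symplectic involution $\iota$ of a manifold $X$ of $K3^{[2]}$-type fixes $28$ isolated points and one $K3$ surface $F$. Following \cite{CGKK2}, the surfaces $F$ arising in this way are called \emph{generalized Nikulin surfaces}. The basic example comes from a $K3$ surface $S$ with a symplectic involution $\sigma$. The surface fixed by $\sigma^{[2]}$ on $S^{[2]}$ is then the minimal resolution of $S/\sigma$, which is a Nikulin surface in the classical sense.

The purpose of this paper is to give a simpler proof of the following theorem of Camere, Garbagnati, Kapustka and Kapustka. Projectivity is not assumed anywhere.

\begin{thm}[{\cite[Theorem 1.1]{CGKK2}}]\label{main}
A $K3$ surface $Z$ is isomorphic to a generalized Nikulin surface if and only if there is a primitive embedding $E_7(-2)\hookrightarrow\NS(Z)$.
\end{thm}

Blowing up $X/\iota$ along the image of $F$ gives a terminalization $Y$ of $X/\iota$, called the Nikulin orbifold of $(X,\iota)$. In \cite{CGKK2} the next result is a step towards Theorem \ref{main}. Here it is a by-product.

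\begin{thm}[{\cite[Theorem 1.2]{CGKK2}}]\label{main2}
For every $(X,\iota)$ as above, the transcendental lattices $\T_F$ and $\T_Y$ are Hodge isometric.
\end{thm}

The harder half of Theorem \ref{main} is the construction of $(X,\iota)$ from $Z$. In \cite{CGKK2} one first attaches a Nikulin orbifold to $Z$, by means of a characterization of these orbifolds among their deformations. That characterization uses the global Torelli theorem and the monodromy group for orbifolds of Nikulin type. It also uses the surjectivity of the period map for pairs $(X,\iota)$, which is deduced from the global Torelli theorem and the list of wall divisors for $K3^{[2]}$-type. Theorem \ref{main2} then gives a Hodge isometry between sublattices of $H^2(Z,\Z)$ and $H^2(F,\Z)$, and this is extended to the whole lattices with the help of a computer calculation on the discriminant form of $E_7(-2)$.

Our argument needs none of these steps. We fix the differentiable manifold underlying $S^{[2]}$, the involution $\iota=\sigma^{[2]}$ and the submanifold $F$, and we move only the complex structure. Restriction to $F$ identifies the invariant part $V$ of $H^2(S^{[2]},\R)$ with the orthogonal complement of $E_7(-2)$ in $H^2(F,\R)$, and it multiplies the form by $2$. So the period of $Z$ can be viewed as a plane in $V$. We reach this plane by a chain of twistor lines along which $\iota$ stays holomorphic. Such chains exist because a fourfold whose period is generic in $V$ contains no curves. At the end of the chain $F$ has the period of $Z$, and the Torelli theorem for $K3$ surfaces concludes the proof.

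Several ideas come from earlier work. The lattice $E_7(-2)$ is found by the same specialization as in \cite[Section 5]{CGKK2}, so our proof of the ``only if'' part is a shortened form of the original one, and both rest on Mongardi's deformation theorem \cite{Mon}. The restriction map was studied over $\Q$ in \cite[Proposition 3.16]{CGKK1}. Section \ref{sec:twistor} is an equivariant version of Huybrechts' proof of the surjectivity of the period map \cite[Proposition 3.7 and Theorem 5.5]{H3}, and invariant twistor families were used for complex tori in \cite{MTW}. For manifolds of generalized Kummer type, restriction to a fixed component is computed in \cite{Fl}, and certain associated $K3$ surfaces are characterized through their periods in \cite[Theorem 5.2]{FF}.

Section \ref{sec:prelim} states the known results that we use; none is taken from \cite{CGKK1,CGKK2}. In Section \ref{sec:main} we formulate the two statements on which the proof rests. The first is proved in Section \ref{sec:twistor}. The second is proved in Section \ref{sec:restriction}, where we then deduce Theorems \ref{main} and \ref{main2}.

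\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and periods}
We write $U$ for the hyperbolic plane, $L(n)$ for the lattice $L$ with its form multiplied by $n$, and $d(L)$ for the absolute value of the determinant of $L$. If $L\subset L'$ has finite index $k$, then $d(L)=k^2d(L')$. If $L$ is a primitive non-degenerate sublattice of a unimodular lattice, then $d(L^\perp)=d(L)$. We use the standard model \cite[Chapter 4, \S 8.2]{CS}
\begin{equation}\label{eq:E7}
E_7=\Big\{(a_1,\dots,a_8)\in\Z^8\cup(\tfrac12+\Z)^8\ \Big|\ \sum a_i=0\Big\},
\end{equation}
with quadratic form $\sum a_i^2$. One has $d(E_7)=2$.

\begin{thm}[a special case of {\cite[Theorem 1.14.4]{N2}}]\label{thm:nikulin}
Any two primitive embeddings of an even negative definite lattice of rank at most $10$ into the $K3$ lattice $U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ differ by an isometry of the $K3$ lattice.
\end{thm}

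Let $X$ be an irreducible holomorphic symplectic manifold with symplectic form $\omega$. Let $q$ be its Beauville--Bogomolov form, which for a $K3$ surface is the intersection form. A real subspace is \emph{positive} if $q$ is positive definite on it. The \emph{period} of $X$ is the oriented positive plane
\[
P_X=\langle \mathrm{Re}[\omega],\mathrm{Im}[\omega]\rangle\subset H^2(X,\R).
\]
It determines the Hodge structure. We have $\NS(X)=H^2(X,\Z)\cap P_X^\perp$, and we put $\T_X=\NS(X)^\perp$. By the Torelli theorem \cite[Chapter VIII]{BHPV}, two $K3$ surfaces $Z$, $Z'$ are isomorphic if some isometry $H^2(Z,\Z)\to H^2(Z',\Z)$ maps the oriented plane $P_Z$ to $P_{Z'}$.

\subsection{Nikulin surfaces}\label{subsec:K3}
Let $\sigma$ be a symplectic involution of a $K3$ surface $S$; for instance, change the signs of two coordinates on the Fermat quartic. The following facts are classical, see \cite{N1}, \cite[Section 5]{Mor} and \cite[Section 1]{vGS}.

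There is an isometry $H^2(S,\Z)\simeq U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ under which $\sigma^*$ is the identity on $U^{\oplus3}$ and exchanges the two copies of $E_8(-1)$. The involution $\sigma$ has eight fixed points. Let $\beta\colon\widetilde S\to S$ be their blow-up and let $p\colon\widetilde S\to\overline S$ be the quotient by the lifted involution. Then $\overline S$ is a $K3$ surface, and it is the minimal resolution of $S/\sigma$. The exceptional curves $C_1,\dots,C_8\subset\overline S$ are disjoint $(-2)$-curves. Together with $\widehat C=\frac12\sum C_i$ they generate a \emph{primitive} sublattice of $H^2(\overline S,\Z)$, the Nikulin lattice
\begin{equation}\label{eq:N}
N=\Big\{\sum a_iC_i\ \Big|\ (a_1,\dots,a_8)\in\Z^8\cup(\tfrac12+\Z)^8\Big\}.
\end{equation}

\subsection{Symplectic involutions on fourfolds and Nikulin orbifolds}\label{subsec:fourfolds}
By \cite{Be},
\[
H^2(S^{[2]},\Z)=\mu(H^2(S,\Z))\oplus\Z\delta,\qquad q(\mu(a)+k\delta)=a^2-2k^2.
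\]
Here $2\delta$ is the class of the divisor $\Delta$ of non-reduced subschemes. The class $\mu(a)$ is the pull-back, under the Hilbert--Chow map $S^{[2]}\to S^{(2)}$, of the class on $S^{(2)}$ that lifts to $\mathrm{pr}_1^*a+\mathrm{pr}_2^*a$ on $S\times S$. The involution $\sigma^{[2]}$ is symplectic and sends $\mu(a)+k\delta$ to $\mu(\sigma^*a)+k\delta$.

By a \emph{pair} $(X,\iota)$ we mean a manifold of $K3^{[2]}$-type with a symplectic involution. The pairs $(S^{[2]},\sigma^{[2]})$ are called \emph{natural}.

\begin{thm}[{\cite[Theorems 1.3 and 4.1]{Mon}}]\label{thm:mongardi}
Every pair $(X,\iota)$ is deformation equivalent to a natural pair. The fixed locus of $\iota$ is the union of a $K3$ surface and $28$ isolated points.
\end{thm}

Hence, for a natural pair and therefore for every pair,
\begin{equation}\label{eq:action}
H^2(X,\Z)\simeq U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle,\qquad \iota^*(u,e,e',k)=(u,e',e,k).
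\end{equation}
In particular the invariant subspace $V:=H^2(X,\R)^{\iota^*}$ is non-degenerate of signature $(3,12)$.

The rest of this subsection is needed only for Theorem \ref{main2}. Let $\pi\colon X\to X/\iota$ be the quotient map and $\rho\colon Y\to X/\iota$ the blow-up of the singular surface. There is a transfer map $\pi_*\colon H^2(X,\Z)\to H^2(X/\iota,\Z)$ with $\pi_*\pi^*=2$ and $\pi^*\pi_*=1+\iota^*$, see \cite{Sm}. The Fujiki relation on $X$ is $\int_Xx^4=3q(x)^2$. The orbifold $Y$ has a symplectic form induced by $\omega$ and a Beauville--Bogomolov form $q_Y$, and $\NS(Y)$ and $\T_Y$ are defined as above. By \cite[Theorem 2.5]{Me},
\begin{equation}\label{eq:menet}
(H^2(Y,\Z),q_Y)\simeq U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-2\rangle^{\oplus2},\qquad \int_Yy^4=6q_Y(y)^2.
\end{equation}

\subsection{K\"ahler classes and twistor families}\label{subsec:twistor}
Let $X=(M,I)$ be an irreducible holomorphic symplectic manifold, where $M$ is the differentiable manifold and $I$ is the complex structure.

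\begin{thm}[{\cite[Corollary 3.3]{H2}}]\label{thm:cone}
If $X$ contains no rational curve, its K\"ahler cone equals its positive cone. That is, for every $\kappa\in H^{1,1}(X,\R)$ with $q(\kappa)>0$, either $\kappa$ or $-\kappa$ is a K\"ahler class.
\end{thm}

We recall the twistor construction, see \cite[Section 1]{H1}. By Yau's theorem, a K\"ahler class $\kappa$ on $X$ is the class of a unique Ricci-flat K\"ahler metric $g$. This metric is hyperk\"ahler, with complex structures $I,J,K$ and K\"ahler forms $\theta_I,\theta_J,\theta_K$, and $\theta_J+i\theta_K$ is a multiple of $\omega$. Consider the complex structures $\lambda=t_1I+t_2J+t_3K$, where $(t_1,t_2,t_3)$ lies on the unit sphere. The manifolds $(M,\lambda)$ are irreducible holomorphic symplectic, and they are the fibres of a holomorphic family over $\PP^1$ with underlying manifold $M\times\PP^1$. Their symplectic forms are linear combinations of $\theta_I,\theta_J,\theta_K$. Their periods are all the oriented planes in $P_X\oplus\R\kappa$.

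\section{The main results}\label{sec:main}

Let $(X,\iota)$ be a pair, $M$ the differentiable manifold underlying $X$, and $\nu\colon F\hookrightarrow X$ the inclusion of the fixed surface. Theorem \ref{main} follows from two statements about the space $V=H^2(M,\R)^{\iota^*}$.

\begin{defi}
A complex structure $I$ on $M$ is \emph{admissible} if $(M,I)$ is of $K3^{[2]}$-type, its Beauville--Bogomolov form is the form $q$ of $X$, and the diffeomorphism $\iota$ is holomorphic and symplectic for $I$.
\end{defi}

The period of an admissible complex structure lies in $V$. The first statement is that there is no other constraint. It is a version of \cite[Theorem 2.2]{CGKK2} in which $M$ and $\iota$ do not change, so that no markings are needed.

\begin{thm}\label{thm:periods}
Every oriented positive plane in $V$ is the period of an admissible complex structure.
\end{thm}

The second statement is topological. It compares $V$ with the cohomology of $F$.

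\begin{thm}\label{thm:restriction}
Let $G$ be the orthogonal complement of $\nu^*H^2(X,\Z)$ in $H^2(F,\Z)$. Then:
\begin{enumerate}
\item $(\nu^*x)^2=\frac12\,q(x+\iota^*x)$ for all $x\in H^2(X,\R)$;
\item $\nu^*$ restricts to an isomorphism $V\to G^\perp\otimes\R$ which multiplies the form by $2$;
\item $G\simeq E_7(-2)$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:periods}}\label{sec:twistor}

Let $D$ be the space of unoriented positive planes in $V$. It is open in the Grassmannian of planes, and it is connected \cite[Proposition 3.1]{H3}. Let $R\subset D$ be the set of planes both of whose orientations are periods of admissible complex structures. We have to show that $R=D$.

\begin{lem}\label{lem:rotate}
Let $I$ be an admissible complex structure with period $P$, and let $\kappa\in V$ be a K\"ahler class for $I$. Then every plane in $P\oplus\R\kappa$ belongs to $R$.
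\end{lem}

\begin{proof}
We use the notation of Section \ref{subsec:twistor}. The metrics $g$ and $\iota^*g$ are Ricci-flat and K\"ahler with the same class $\kappa$, so they are equal. Thus $\iota$ preserves $g$ and $\theta_I$. It preserves $\theta_J$ and $\theta_K$ because it is symplectic, and hence it preserves $J$ and $K$. So $\iota$ is holomorphic and symplectic for every complex structure $\lambda$ of the twistor family. The deformation type and the form $q$ are constant in this family, so every $\lambda$ is admissible.
\end{proof}

Put $V_\Q=V\cap H^2(M,\Q)$; this space spans $V$. We call a vector of $V$ \emph{generic} if it is orthogonal to no non-zero element of $V_\Q$, and we call a plane \emph{generic} if it contains a generic vector. The generic vectors form the complement of countably many hyperplanes. So they are dense in $V$, and the generic planes are dense in $D$.

\begin{lem}\label{lem:generic}
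Let $W\subset V$ be a positive three-dimensional subspace. If some generic plane in $W$ belongs to $R$, then every plane in $W$ belongs to $R$.
\end{lem}

\begin{proof}
Let $I$ be an admissible complex structure whose period $P\subset W$ is generic. Suppose that $(M,I)$ contains a compact complex curve $C$. The linear form $x\mapsto\int_Cx$ on $V$ is defined over $\Q$, so it equals $q(v,\cdot)$ for some $v\in V_\Q$. It vanishes on $P$, because a holomorphic $2$-form vanishes on a curve. Since $P$ is generic, $v=0$. But if $\alpha$ is any K\"ahler class, then $\alpha+\iota^*\alpha$ lies in $V$ and has positive integral over $C$. This is a contradiction, so $(M,I)$ contains no curves.

Write $W=P\oplus\R\kappa$ with $\kappa$ orthogonal to $P$. Then $\kappa$ is of type $(1,1)$ and $q(\kappa)>0$. By Theorem \ref{thm:cone} one of $\pm\kappa$ is a K\"ahler class, and Lemma \ref{lem:rotate} applies.
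\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
\textbf{Step 1: $R$ contains a generic plane.}
The invariant K\"ahler classes of $X$ form an open subset of $V\cap P_X^\perp$, which is non-empty by averaging. So there is a generic vector $c\in V$ whose orthogonal projection $\kappa$ to $V\cap P_X^\perp$ is a K\"ahler class. Then $c\in P_X\oplus\R\kappa$. By Lemma \ref{lem:rotate}, any plane through $c$ in this space belongs to $R$.

\textbf{Step 2: every $P_0\in D$ has an open neighbourhood $\mathcal U$ such that, if $\mathcal U\cap R$ contains a generic plane, then $\mathcal U\subset R$.}
Write $P_0=\langle a_0,b_0\rangle$. Since $V$ has three positive directions, there is a vector $c$ such that $\langle a_0,b_0,c\rangle$ is positive of dimension three. This is an open condition on the three vectors. We can therefore take $c$ generic, and choose open sets $A\ni a_0$ and $B\ni b_0$ in $V$ such that $\langle a,b,c\rangle$ is positive of dimension three for all $a\in A$ and $b\in B$. Put
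\[
\mathcal U=\{\langle a,b\rangle\mid a\in A,\ b\in B\}.
\]
Let $a,a'\in A$ and $b,b'\in B$, and suppose that $\langle a,b\rangle$ is generic and belongs to $R$. As in \cite[Proposition 3.7]{H3}, consider the four planes
\[
\langle a,b\rangle,\qquad\langle a,c\rangle,\qquad\langle b',c\rangle,\qquad\langle a',b'\rangle.
\]
The first three are generic. Consecutive planes lie in the positive spaces $\langle a,b,c\rangle$, $\langle a,b',c\rangle$ and $\langle a',b',c\rangle$ respectively. Three applications of Lemma \ref{lem:generic} give $\langle a',b'\rangle\in R$.

\textbf{Step 3: $R=D$.}
By Steps 1 and 2, the interior $R^\circ$ of $R$ is non-empty. Let $P_0$ lie in its closure in $D$, and let $\mathcal U$ be as in Step 2. The set $\mathcal U\cap R^\circ$ is open and non-empty, so it contains a generic plane. Hence $\mathcal U\subset R$ and $P_0\in R^\circ$. So $R^\circ$ is open and closed in the connected space $D$, and $R=D$.
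\end{proof}

\section{The restriction map and the proofs of Theorems \ref{main} and \ref{main2}}\label{sec:restriction}

\subsection{The lattice $G$ and the proof of Theorem \ref{thm:restriction}}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
Assume first that $(X,\iota)=(S^{[2]},\sigma^{[2]})$ is natural, and use the notation of Section \ref{subsec:K3}. The surface $F$ is the closure of the set of free $\sigma$-orbits. Near a fixed point of $\sigma$, choose coordinates $(z,w)$ on $S$ in which $\sigma=-1$. Up to exchanging $z$ and $w$, every subscheme of length two supported at this point lies in the chart of $S^{[2]}$ given by the ideals
\[
(z^2-rz-u,\ w-tz-s).
\]
In this chart $\iota(r,s,t,u)=(-r,-s,t,u)$, so $F=\{r=s=0\}$. The functions $u=z^2$ and $t=w/z$ are the usual coordinates on the minimal resolution of $S/\sigma$, with exceptional curve $\{u=0\}$. Thus $F=\overline S$. The divisor $\Delta$ has equation $r^2+4u=0$, so it cuts out $\sum C_i$ on $F$. Therefore
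\[
\nu^*\delta=\widehat C,\qquad \widehat C^{\,2}=-4.
\]

Let $a\in H^2(S,\R)$. The composition $\widetilde S\xrightarrow{p}F\xrightarrow{\nu}S^{[2]}\to S^{(2)}$ sends a point $y$ to the cycle $\beta(y)+\sigma\beta(y)$. Hence $p^*\nu^*\mu(a)=\beta^*(a+\sigma^*a)$. Since $p$ has degree $2$ and the curves $C_i$ are contracted in $S^{(2)}$, we get
\[
(\nu^*\mu(a))^2=\tfrac12(a+\sigma^*a)^2,\qquad \nu^*\mu(a)\cdot C_i=0.
\]
For $x=\mu(a)+k\delta$ this gives
\[
(\nu^*x)^2=\tfrac12(a+\sigma^*a)^2-4k^2=\tfrac12\,q(x+\iota^*x),
\]
which is (1).

For $x\in V$, (1) reads $(\nu^*x)^2=2q(x)$. As $V$ is non-degenerate, $\nu^*$ is injective on $V$. Moreover $\iota\circ\nu=\nu$, so $\nu^*x=\frac12\nu^*(x+\iota^*x)$ for all $x$. Thus $\nu^*V=\nu^*H^2(X,\R)=G^\perp\otimes\R$. This proves (2), and it shows that $G$ has rank $22-15=7$.

By the formulas above, $G$ contains $N\cap\widehat C^{\perp}$. The class $\sum a_iC_i$ has square $-2\sum a_i^2$, and its product with $\widehat C$ is $-\sum a_i$. Comparing \eqref{eq:N} with \eqref{eq:E7}, we see that $N\cap\widehat C^{\perp}\simeq E_7(-2)$. This lattice has rank $7$, and it is primitive in $H^2(F,\Z)$ because $N$ is. So it equals $G$, which proves (3).

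By Theorem \ref{thm:mongardi}, it remains to check that (1)--(3) are preserved in a family of pairs $\mathcal X\to B$ over a disc. The fixed locus of the involution on $\mathcal X$ is a submanifold, and its tangent vectors are the invariant ones. By averaging, every tangent vector of $B$ has an invariant lift at each fixed point above it. So the fixed locus is smooth and proper over $B$, and the fixed surfaces $F_t\subset X_t$ form a smooth proper family $\mathcal F\to B$. By Ehresmann's theorem, restriction gives isomorphisms $H^2(\mathcal X,\Z)\simeq H^2(X_t,\Z)$ and $H^2(\mathcal F,\Z)\simeq H^2(F_t,\Z)$. Under these isomorphisms, the maps $\iota^*$ and $\nu^*$ and the two quadratic forms are independent of $t$. Hence so are (1)--(3).
\end{proof}

\subsection{The periods of the fixed surfaces and the proof of Theorem \ref{main}}

For every pair $(X,\iota)$, the tangent spaces of $F$ are the $(+1)$-eigenspaces of linear symplectic involutions. So $\nu^*\omega$ is a symplectic form on $F$, and
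\begin{equation}\label{eq:period}
P_F=\nu^*P_X
\end{equation}
as oriented planes.

\begin{proof}[Proof of Theorem \ref{main}]
Let $F$ be the fixed surface of a pair. The sublattice $G\simeq E_7(-2)$ of Theorem \ref{thm:restriction} is primitive, since it is an orthogonal complement. By \eqref{eq:period} it is orthogonal to $P_F$, so it lies in $\NS(F)$.

Conversely, let $Z$ be a $K3$ surface and let $G'\subset\NS(Z)$ be a primitive sublattice isometric to $E_7(-2)$. Then $G'$ is also primitive in $H^2(Z,\Z)$. Take any natural pair $(X,\iota)$, with $M$, $V$, $F$ and $G$ as in Section \ref{sec:main}. By Theorems \ref{thm:restriction}(3) and \ref{thm:nikulin}, there is an isometry
\[
\varphi\colon H^2(Z,\Z)\longrightarrow H^2(F,\Z)\qquad\text{with }\varphi(G')=G.
\]
The oriented positive plane $\varphi(P_Z)$ is orthogonal to $G$. By Theorem \ref{thm:restriction}(2), it equals $\nu^*P$ for an oriented positive plane $P\subset V$. By Theorem \ref{thm:periods}, $P$ is the period of an admissible complex structure $I$ on $M$.

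Let $F_I$ be the fixed $K3$ surface of the pair $((M,I),\iota)$. It is the same submanifold of $M$ as $F$. It also has the same orientation, because reversing the orientation would change the signature from $(3,19)$ to $(19,3)$. Hence $H^2(F_I,\Z)=H^2(F,\Z)$ as lattices. By \eqref{eq:period}, the period of $F_I$ is $\nu^*P=\varphi(P_Z)$. The Torelli theorem for $K3$ surfaces gives $Z\simeq F_I$.
\end{proof}

\subsection{The transfer map and the proof of Theorem \ref{main2}}

We show that $H^2(F,\Z)$ and $H^2(Y,\Z)$ both contain the lattice
\[
L=H^2(X,\Z)/\ker(1+\iota^*),\qquad q_L(x)=\tfrac12\,q(x+\iota^*x),
\]
as a primitive sublattice. In the coordinates \eqref{eq:action} we have $q_L(u,e,e',k)=2u^2+(e+e')^2-4k^2$. Hence $L\simeq U(2)^{\oplus3}\oplus E_8(-1)\oplus\langle-4\rangle$, so $L$ has signature $(3,12)$ and $d(L)=2^8$.

\begin{proof}[Proof of Theorem \ref{main2}]
The map $\nu^*$ vanishes on $\ker(1+\iota^*)$, because $2\nu^*=\nu^*(1+\iota^*)$. By Theorem \ref{thm:restriction}, it embeds $L$ isometrically in $G^\perp$ with finite index. Since $d(G^\perp)=d(E_7(-2))=2^8=d(L)$, the index is $1$. So $\nu^*L$ is primitive in $H^2(F,\Z)$.

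Put $\tau=\rho^*\pi_*\colon H^2(X,\Z)\to H^2(Y,\Z)$. Since $2\pi_*=\pi_*\pi^*\pi_*=\pi_*(1+\iota^*)$, this map also factors through $L$. The two Fujiki relations give
\[
6\,q_Y(\tau x)^2=\int_Y(\tau x)^4=\frac12\int_X(x+\iota^*x)^4=6\,q_L(x)^2.
\]
This is an identity of polynomials, so $q_Y\circ\tau=\pm q_L$ with a constant sign. The sign is $+$, because $-q_L$ has twelve positive directions and $q_Y$ has only three. So $\tau$ embeds $L$ isometrically in $H^2(Y,\Z)$.

Let $L'$ be the saturation of $\tau L$, and let $m=[L':\tau L]$. By \eqref{eq:menet}, the bilinear form of $H^2(Y,\Z)$ has rank $8$ modulo $2$. A Gram matrix of $L'$ therefore has size $15$ and rank at most $8$ modulo $2$, so at least seven of its elementary divisors are even. Thus $2^7$ divides $d(L')=2^8/m^2$, and $m=1$. So $\tau L$ is primitive in $H^2(Y,\Z)$.

Let $H$ be either $H^2(F,\Z)$ or $H^2(Y,\Z)$, and view $L$ as a sublattice of $H$ through $\nu^*$ or $\tau$. The symplectic forms of $F$ and $Y$ are both induced by $\omega$, so in both cases $H^{2,0}$ is spanned by $[\omega]\in L\otimes\C$. The N\'eron--Severi lattice is then spanned over $\Q$ by $L^\perp$ and $L\cap[\omega]^\perp$. As $L$ is primitive in $H$, the transcendental lattice is the orthogonal complement of $L\cap[\omega]^\perp$ in $L$. This description depends only on $L$ and $[\omega]$. Hence $\nu^*\circ\tau^{-1}$ restricts to a Hodge isometry $\T_Y\to\T_F$.
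\end{proof}

\end{document}
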